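\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nil}{\varnothing}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\netchi}{\operatorname{net}\chi}
\newcommand{\netext}{\operatorname{netext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\width}{\operatorname{w}}

\begin{document}

\title{Additivity of net extent and width without thin position}
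\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Tomova proved that the net extent and the width of a (3-manifold, graph) pair are additive under connected sum and, up to a correction of $-1/2$, under trivalent vertex sum. We give a short proof that uses no thin position. One move on handle decompositions, applied repeatedly, makes any given summing sphere level. The additivity formulas follow for every decomposition of the pair, prime or not.
\end{abstract}
\maketitle

\section{Introduction}

When a knot invariant is defined by minimizing over presentations, one half of additivity is usually easy, since presentations of the summands can be stacked. For the other half one must recover presentations of the summands from a presentation of the sum, in which the summing sphere may sit very badly. In this paper we do this directly for the two invariants of Taylor and Tomova \cite{TT2}. This introduction reviews the earlier work, recalls the invariants, and states the theorem.

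\subsection{Background}
Bridge number minus one is additive under connected sum \cite{Schubert,Schultens}, and so is Heegaard genus \cite{Haken}. Gabai's width \cite{Gabai} minus two is not \cite{BT}. Net extent and width are relatives of these invariants, and Taylor and Tomova proved them additive using the thin position theory of \cite{TT1}. In that theory a complexity shows that thinning terminates, sweepouts show that the resulting thin surfaces are essential, and a further argument finds summing spheres among them \cite[Theorems 6.18, 7.6, 8.2]{TT1}. Taylor's later work on orbifolds \cite{Taylor1} and on Haken's Lemma \cite{Taylor2} also goes through thin position. We know of no other proof of the theorem.

We use none of these steps. Given a handle decomposition, we arrange the summing sphere as a tree of horizontal pieces joined by vertical annuli. A leaf of the tree, with its annulus, is a disc in a sublevel set. We cut the sublevel set along this disc and restore it with a 1-handle. This removes the leaf and costs nothing, so in the end the sphere is level.

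Several ingredients have precedents. Working inward from outermost discs of a surface in Morse position is the method of Schultens' proof of Schubert's theorem \cite{Schultens}, and Scharlemann and Schultens \cite{SS} use trees of level sets to study width. Our move carries a 1-handle past 2-handles, as in Scharlemann and Thompson's thin position \cite{ST}. The inequality that controls this for width (Lemma \ref{surgery}), and the verification of its hypothesis, are versions of \cite[Lemma 3.1, Corollary 3.3]{TT2}; we prove both. The handle description of compressionbodies, the stacking construction, and the absorption of trivial factors also follow \cite{TT2}. The new step is Theorem \ref{leveling}.

Beyond elementary Morse theory and general position we quote two facts. One is that the reducing moves in the definition of the invariants are well defined (Section \ref{thickthin}). The other is Kneser's finiteness lemma for graphs, needed only to see that prime decompositions exist.

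\subsection{The invariants}
A \defn{pair} $(M,T)$ is a compact orientable 3-manifold with a properly embedded graph whose interior vertices have valence at least three. Surfaces are orientable and transverse to $T$, and their intersections with $T$ are \defn{punctures}. Isotopies preserve $T$. Let $\M$ be the class of pairs with $M$ connected and $T\neq\nil$ such that:
\begin{itemize}
\item every sphere in $M$ separates, no sphere has exactly one puncture, and every unpunctured sphere bounds a ball disjoint from $T$;
\item no component of $\partial M$ is a sphere with fewer than three punctures.
\end{itemize}

The \defn{extent} of a closed surface $S$ is $\ext(S)=(|S\cap T|-\chi(S))/2$. Let $\HH(M,T)$ be the set of reduced, oriented multiple v.p.-bridge surfaces for $(M,T)$; these are recalled in Section \ref{prelim}. Each $\cH\in\HH(M,T)$ is a union of thick surfaces $\cH^+$ and thin surfaces $\cH^-$. Set
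\begin{gather*}
\netchi(\cH)=-\chi(\cH^+)+\chi(\cH^-),\qquad \netext(\cH)=\ext(\cH^+)-\ext(\cH^-),\\
\width(\cH)=2\sum_{H\subset\cH^+}\ext(H)^2-2\sum_{F\subset\cH^-}\ext(F)^2,
\end{gather*}
where the sums are over components. An integer $x$ is \defn{realizable} if $x\ge 2g(M)-2$, where $g(M)$ is the Heegaard genus. For such $x$, the \defn{net extent} $\netext_x(M,T)$ and the \defn{width} $\width_x(M,T)$ are the infima of $\netext(\cH)$ and $\width(\cH)$ over all $\cH\in\HH(M,T)$ with $\netchi(\cH)\le x$. Such surfaces exist: put $T$ in bridge position with respect to a minimal genus Heegaard surface, and reduce. In \cite{TT2} the infima are written as minima; we never need them to be attained.

\subsection{Additivity}
Given two pairs, remove a regular neighborhood of a point of each graph and glue along the resulting punctured spheres. The result is written $(\wh M_1,\wh T_1)\#_k(\wh M_2,\wh T_2)$, where $k$ is the number of punctures of the \defn{summing sphere}. It is a \defn{connected sum} if both points are interior to edges ($k=2$), and a \defn{trivalent vertex sum} if both are trivalent vertices ($k=3$). A \defn{decomposition} of $(M,T)$ expresses it as an iterated sum of $n\geq1$ \defn{factors} along disjoint summing spheres.

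The \defn{trivial} pairs are the unknot and the planar $\theta$-graph in $S^3$. A punctured sphere is \defn{essential} if it is incompressible and not boundary parallel in the exterior of the graph. A decomposition is \defn{prime} if no factor contains an essential sphere with one, two or three punctures, and each trivial factor is a $\theta$-graph that takes part only in connected sums.

\begin{mainthm}[Additivity Theorem]
Let $(M,T)\in\M$ and let $x\ge 2g(M)-2$ be an integer. If $(M,T)$ is non-trivial, it has a prime decomposition. For every decomposition of $(M,T)$, with factors $(\wh M_1,\wh T_1),\dots,(\wh M_n,\wh T_n)$ and with $p_3$ trivalent vertex sums,
\[
\netext_x(M,T)=-\frac{p_3}{2}+\min\sum_{i=1}^n\netext_{x_i}(\wh M_i,\wh T_i).
\]
The minimum is over integers $x_i\geq 2g(\wh M_i)-2$ with $\sum x_i\le x-2(n-1)$. If every closed surface in $M$ separates, or if $x\le2$, then also
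\[
\width_x(M,T)=-\frac{p_3}{2}+\min\sum_{i=1}^n\width_{x_i}(\wh M_i,\wh T_i),
\]
with the minimum over the same set.
\end{mainthm}

Choosing a prime decomposition and minimizing integers gives \cite[Theorem 5.7]{TT2}. As in the proof given there, the integers are chosen separately for the two invariants. The condition $g(M)\le 2$, which accompanies $x\le2$ in \cite{TT2}, is automatic.

\section{Preliminaries}\label{prelim}

\subsection{Compressionbodies}
A \defn{trivial compressionbody} is either a product $F\times I$ with vertical arcs, where $F$ is closed and connected, or a ball containing the cone on a finite, possibly empty, subset of its boundary. Its positive boundary $\partial_+$ is $F\times\{1\}$ in the first case and the whole boundary in the second. A \defn{1-handle} is $D^2\times I$, either with no graph or \defn{punctured}, meaning that its core belongs to the graph. A \defn{v.p.-compressionbody} is a connected pair $C$ obtained from trivial compressionbodies by attaching 1-handles to their positive boundaries, matching punctures with punctures. The boundary component so formed is $\partial_+C$, and the rest of the boundary is $\partial_-C$.

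The definition in \cite{TT2} also asks that no cocore be parallel into $\partial_+C$. This changes nothing. Such a cocore cuts off a trivial ball, and $C$ is homeomorphic to the remaining piece, which is built with fewer 1-handles.

\subsection{Thick and thin surfaces}\label{thickthin}
A \defn{multiple v.p.-bridge surface} is a closed surface $\cH=\cH^+\sqcup\cH^-$ cutting $(M,T)$ into v.p.-compressionbodies, whose positive boundaries make up $\cH^+$ and whose negative boundaries make up $\cH^-\cup\partial M$. Each component of $\cH$ must be adjacent to two different compressionbodies. A \defn{chunk} is a component of $M$ cut along $\cH^-$; it consists of two compressionbodies meeting in a thick surface.

The surface $\cH$ is \defn{oriented} if it has a transverse orientation with two properties. First, each compressionbody is either \defn{lower} (its thick surface points out and its thin surfaces point in) or \defn{upper} (the reverse). Second, no loop meets $\cH$ and always crosses it positively.

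The surface $\cH$ is \defn{reduced} if none of the following \defn{reducing moves} applies.
\begin{itemize}
\item A \defn{consolidation} deletes a thick and a thin surface that cobound a trivial product compressionbody.
\item A generalized destabilization compresses a thick surface along a disc with at most one puncture and, if the result is disconnected, discards one component. The boundary of the disc bounds no disc in the thick surface having at most as many punctures.
\item Unperturbing, or undoing a removable arc, isotopes a thick surface across an arc of $T$, removing two punctures.
\end{itemize}
The exact conditions under which the moves apply are in \cite[Sections 4 and 5]{TT1}. We need only that the conditions concern a single chunk, and that each move returns an oriented multiple v.p.-bridge surface. A move either deletes components or lexicographically lowers the pair (genus, number of punctures) of one thick surface. Hence every sequence of reducing moves is finite.

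Let $r$ be any function of closed punctured surfaces that is invariant under homeomorphism and additive over components. Put $\net r(\cH)=r(\cH^+)-r(\cH^-)$. We will use $r=-\chi$, which gives $\netchi$; $r=\ext$, which gives $\netext$; and
\[
q(S)=\sum_{F\subset S}\rho(\ext F),\qquad\text{where }\rho(t)=2\max(t,0)^2 .
\]
The function $\rho$ is convex and non-decreasing. For pairs in $\M$, the quantities $\net q$ and $\width$ differ only in how they count unpunctured spheres.

\subsection{Handle decompositions}
A \defn{product slab} is $S\times I$ with vertical arcs, where $S$ is closed but need not be connected or non-empty. A \defn{rising slab} is obtained from a product slab either by attaching a 1-handle to its top, or by adding a trivial compressionbody as a new component. The latter is called a \defn{0-handle}; its positive boundary belongs to the top of the slab, and its negative boundary must lie in $\partial M$. A \defn{falling slab} is a rising slab turned upside down, and its handle is called a \defn{2-handle} or \defn{3-handle} accordingly.

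\begin{definition}
A \defn{handle decomposition} $\cD$ of $(M,T)$ is a division of it into slabs $W_1,\dots,W_N$ along disjoint closed surfaces, the \defn{levels} $S_0=\nil,S_1,\dots,S_N=\nil$, where $W_i$ has bottom $S_{i-1}$ and top $S_i$. Put $M_i=W_1\cup\dots\cup W_i$ and
\begin{equation}\label{netr}
\net r(\cD)=\sum_{W_i\text{ rising}}\big(r(S_i)-r(S_{i-1})\big)=\sum_{W_i\text{ falling}}\big(r(S_{i-1})-r(S_i)\big).
\end{equation}
\end{definition}

The two sums agree because $S_0=S_N=\nil$. Thus $\net r(\cD)$ is unchanged when $\cD$ is turned upside down. It is also unchanged when we add a level parallel to an existing one.

\begin{lemma}\label{dictionary}
Every oriented multiple v.p.-bridge surface $\cH$ gives a handle decomposition $\cD$, and every $\cD$ gives an oriented $\cH$, with $\net r(\cH)=\net r(\cD)$ for all $r$.
\end{lemma}

\begin{proof}
Each component of $\cH$ is adjacent to exactly one lower compressionbody, so
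\begin{equation}\label{lower}
\net r(\cH)=\sum_{C\text{ lower}}\big(r(\partial_+C)-r(\partial_-C\cap\cH^-)\big).
\end{equation}
Given $\cH$, order the chunks so that each thin surface points from an earlier chunk to a later one. Build them in this order: first the lower compressionbody by 0- and 1-handles, then the upper one by 2- and 3-handles. The rising slabs of a lower compressionbody together contribute its term of \eqref{lower}.

Given $\cD$, add levels so that no two non-product slabs are adjacent. In each non-product slab, the component $C$ containing the handle is a v.p.-compressionbody. The rest of $M$ consists of products joining these components. Declare each $\partial_+C$ thick and the middle surface of each product thin, and orient all of them upward. Each chunk is then a copy of some $C$ together with a trivial product. The lower compressionbodies are the rising $C$ and trivial products, so \eqref{lower} agrees with \eqref{netr}.
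\end{proof}

\begin{lemma}\label{genus}
Let $M$ be connected and write $\netchi(\cD)=2g-2$. Then $g(M)\le g$, and every component of every level has genus at most $g$. In particular $\netchi(\cD)\geq-2$.
\end{lemma}

\begin{proof}
Ignore $T$. If we reorder the handles by index, the level between the 1- and 2-handles is a Heegaard surface of genus $g$. Now return to the original order. Suppose there are $h_0$ 0-handles, whose positive boundaries have total genus $\gamma$, and $h_1$ 1-handles. Then $g=\gamma+h_1-h_0+1$. As $M$ is connected, exactly $h_0-1$ of the 1-handles join different components of the part already built, and these do not change the total genus of the level. Each other 1-handle raises the total genus by at most one, and falling slabs never raise it.
\end{proof}

\section{Net extent, width, and leveling}

\subsection{Effects of surgery}
Let $d$ be a simple closed curve in a closed surface $S$, missing the punctures and labelled $0$ or $1$. Write $S|d$ for the result of cutting along $d$ and capping with two discs, the \defn{scars}, each having that many punctures. The top of a slab with a 2-handle is obtained from its bottom in this way. Two disjoint curves are a \defn{bounding pair} if they lie on the same component, neither separates it, and their union does.

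\begin{lemma}\label{surgery}
Let $c,d\subset S$ be disjoint labelled curves, and assume that no once-punctured spheres arise below.
\begin{enumerate}
\item Each component of $S|d$ has extent at most that of the component of $S$ it comes from.
\item For $r=-\chi$ and $r=\ext$ we have $r(S|c)-r(S|c|d)=r(S)-r(S|d)$.
\item If $c,d$ is not a bounding pair, then $q(S|c)-q(S|c|d)\le q(S)-q(S|d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon$ be one minus the label of $d$. Surgery on $d$ lowers $-\chi$ by $2$ and $\ext$ by $\epsilon$, which proves (2). Let $H$ be the component containing $d$, and let $e=\ext(H)$.

If $d$ does not separate $H$, then $H|d$ has extent $e-\epsilon$, and
\[
q(S)-q(S|d)=\rho(e)-\rho(e-\epsilon).
\]
If $d$ separates $H$, then $H|d$ has components $H_1,H_2$ of extents $e_1,e_2$ with $e=e_1+e_2+\epsilon$, and
\[
q(S)-q(S|d)=\rho(e_1+e_2+\epsilon)-\rho(e_1)-\rho(e_2).
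\]
Here $e_i+\epsilon\ge0$, because a connected surface has extent at least $-1$, and at least $0$ if it is punctured and is not a once-punctured sphere. This proves (1). By convexity of $\rho$, the first expression is non-decreasing in $e$, and the second is non-decreasing in each $e_i$.

Since $c,d$ is not a bounding pair, surgery on $c$ does not change whether $d$ separates its component. By (1) applied to $c$, it does not increase $e$ in the first case, or $e_1,e_2$ in the second. This proves (3).
\end{proof}

\subsection{Leveling a sphere}
An annulus in a slab is \defn{vertical} if it has the form $c\times I$ in the product part and misses both $T$ and the handle. A sphere is \defn{stepped} with respect to $\cD$ if it is a union of floors and walls, as follows. The \defn{floors} are disjoint compact connected subsurfaces of levels. The \defn{walls} are disjoint annuli, each running from a boundary circle of one floor to a boundary circle of another and crossing the intervening slabs in vertical annuli. We may choose the product structure of each slab to suit the sphere.

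\begin{lemma}\label{stepped}
After adding parallel levels to $\cD$, any sphere $P$ in $(M,T)$ is isotopic to a stepped sphere.
\end{lemma}

\begin{proof}
The 0- and 3-handles are regular neighborhoods of points or of components of $\partial M$, so we can isotope $P$ off them. On the rest of $M$, the decomposition is induced by a Morse function $f$ with one critical point for each 1- or 2-handle. Near such a point $f$ is a constant plus $\pm(u^2+v^2-z^2)$, and $T$ is either absent or is the $z$-axis. The restriction $f|_T$ has no other critical points.

Call the punctures of $P$ and the critical points of $f|_P$ \defn{singular}. By general position, $P$ misses the critical points of $f$ and $f|_P$ is Morse. We may also assume that the singular points, the critical points of $f$, and the levels all have different heights.

Let $p$ be singular, say with $f(p)=0$, and let $\Gamma$ be the component of $P\cap f^{-1}(0)$ containing it. Near $f^{-1}(0)$ choose a vector field $\xi$ that satisfies $df(\xi)=1$, is tangent to $T$, is transverse to $P$ along $\Gamma$, and is tangent to $P$ near the other components of $P\cap f^{-1}(0)$. This is possible because the first two conditions force transversality at $p$, while at the other points of $\Gamma$ we are free to make $\xi$ point to the same side of $P$ as at $p$. These conditions are convex, so local choices can be patched together.

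For small $\delta$, the flow of $\xi$ identifies $f^{-1}[-\delta,\delta]$ with $f^{-1}(0)\times[-\delta,\delta]$. In this product $T$ is vertical, and $P$ consists of vertical annuli and the graph of a function over a connected subsurface $V$, taking the values $\pm\delta$ on $\partial V$. Slide this graph vertically, fixing its boundary, onto the union of $V\times\{0\}$ and vertical annuli over $\partial V$. Add levels at heights $0$ and $\pm\delta$.

Do this for each singular point. In every remaining slab, $P$ misses $T$ and is transverse to the level sets of $f$. The flow of a gradient-like field tangent to both $P$ and $T$ then presents the slab as a product, possibly with a handle, in which $P$ is vertical.
\end{proof}

We say that $\cD$ satisfies the \defn{width hypothesis} if $\netchi(\cD)\le2$ or every closed surface in $M$ separates. We use the same term for $\cH$.

\begin{theorem}[Leveling]\label{leveling}
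Let $\cD$ be a handle decomposition of $(M,T)\in\M$, and let $P$ be a sphere with at most three punctures. Then $P$ is a component of a level of a handle decomposition $\cD'$ with
\[
\netchi(\cD')=\netchi(\cD)\quad\text{and}\quad\netext(\cD')=\netext(\cD).
\]
If $\cD$ satisfies the width hypothesis, then also $\net q(\cD')\le\net q(\cD)$.
\end{theorem}

\begin{proof}
It is enough to prove this for a sphere isotopic to $P$. So assume that $P$ is stepped, and induct on the number of walls. If there are none, then $P$ is a single floor and we are done.

Otherwise the floors and walls form the vertices and edges of a tree with at least two leaves. The leaves are discs, and one of them, $D$, has $j\le1$ punctures. Let $A$ be its wall and let $V$ be the floor at the other end of $A$. Turning $\cD$ upside down if necessary, we have $D\subset S_a$ and $V\subset S_b$ with $a<b$. Add levels so that $W_a$ and $W_{b+1}$ are products, and push the interior of $D$ slightly down into $W_a$.

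\smallskip\noindent\textbf{Step 1: Removing the wall.}
For $a\le i\le b$, the disc $E_i=(D\cup A)\cap M_i$ is properly embedded in $M_i$ and has $j$ punctures. Give its boundary $c_i\subset S_i$ the label $j$. Take a thin product neighborhood $E_b\times[-1,1]$ in $M_b$ and numbers $1>t_a>\dots>t_b>0$. Put
\[
M_i'=M_i\setminus\big(E_i\times(-t_i,t_i)\big)\quad\text{for }a\le i\le b,
\]
and $M'_i=M_i$ for all other $i$. These submanifolds are nested, and for $a\le i\le b$ the frontier of $M_i'$ is $S_i'=S_i|c_i$. The regions $W_i'$ between consecutive frontiers are slabs:
\begin{itemize}
\item The disc $E_a$ cuts off from the product $W_a$ a ball containing $j$ unknotted arcs. So $W_a'$ is a rising slab with a 0-handle.
\item For $a<i\le b$, we obtain $W_i'$ by cutting $W_i$ along the vertical annulus $A\cap W_i$ and gluing in two copies of $(D^2,j\text{ points})\times I$. So $W'_i$ is a slab of the same type as $W_i$, with the same handle.
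\item The region $W'_{b+1}$ is the product $W_{b+1}$ together with $E_b\times[-t_b,t_b]$. So it is a rising slab, with a 1-handle whose cocore is $E_b$.
\end{itemize}
Call this handle decomposition $\cD'$. Isotope $D\cup A$ sideways onto whichever of the scars $E_b\times\{\pm t_b\}$ adjoins $V$. It then becomes part of the floor $V$, now lying in $S_b'$. The other floors and walls are undisturbed. Thus $P$ is stepped with respect to $\cD'$ and has one wall fewer.

\smallskip\noindent\textbf{Step 2: Counting.}
Both new handles are rising, so we use the sum over \emph{falling} slabs in \eqref{netr}. Only the terms with $a<i\le b$ can change. A 3-handle caps off a component that misses $A$, so its term is unchanged. For a 2-handle attached along $d\subset S=S_{i-1}$, put $c=c_{i-1}$. Its term changes from $r(S)-r(S|d)$ to $r(S|c)-r(S|c|d)$. All four surfaces are levels of $\cD$ or $\cD'$, so they contain no once-punctured spheres. By Lemma \ref{surgery}, $\netchi$ and $\netext$ are unchanged, and $\net q$ does not increase provided that $c,d$ is never a bounding pair.

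Suppose that $c,d$ is a bounding pair on a component $H$ of $S$. Then $H|c|d$ consists of two components $F_1,F_2$ of $S_i'$, each containing one scar of $c$ and one of $d$. The scars of $d$ are joined by an arc through the 2-handle, inside $M_i'$. The scars of $c$ are joined by an arc across $E_i$, outside $M'_i$. These arcs give a loop crossing each of $F_1,F_2$ once, so neither surface separates $M$.

Under the width hypothesis we must therefore have $\netchi(\cD)\le2$. Lemma \ref{genus} then gives $g(F_1)+g(F_2)=g(H)-1\le1$. So $F_1$ or $F_2$ is a non-separating sphere, which is impossible. Finally, $\cD'$ inherits the width hypothesis from $\cD$, and the induction is complete.
\end{proof}

\begin{remark}
The move may disconnect the levels. Gabai's width requires each level to be a single sphere, so there is no conflict with \cite{BT}.
\end{remark}

\section{Additivity of net extent and width}

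We first note that a factor of a pair $(M,T)\in\M$ is again in $\M$. Indeed, a closed surface in a factor can be isotoped off the summing points and so regarded as a surface in $M$, with the same punctures. If it separates $M$, then it separates the factor. If it bounds a ball in $M\setminus T$, then that ball misses the summing spheres, which are connected and punctured. The property that all closed surfaces separate passes to factors for the same reason.

\begin{proposition}\label{prime}
Every non-trivial $(M,T)\in\M$ has a prime decomposition.
\end{proposition}

\begin{proof}
We use Kneser's lemma in the form given by Hog-Angeloni and Matveev \cite[Lemma 4]{HM}. Consider the operation of cutting a pair along a sphere and coning off both copies, where the sphere is incompressible, has at most three punctures, and does not bound a ball meeting the graph in a cone. If $M\setminus T$ is irreducible, the number of times this can be done in succession is bounded.

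So split along essential twice- or thrice-punctured spheres for as long as possible, keeping each sphere away from the earlier cone points. This gives a decomposition in which no factor contains such a sphere. If a factor is an unknot, delete a summing sphere adjacent to it. If a factor is a trivial $\theta$-graph adjacent to a thrice-punctured summing sphere, delete that sphere. Each deletion merges the trivial factor into a neighbor without changing the neighbor's homeomorphism type. When no deletion is possible, the decomposition is prime.
\end{proof}

Until Theorem \ref{main}, let $(M,T)=(\wh M_1,\wh T_1)\#_k(\wh M_2,\wh T_2)\in\M$, with summing sphere $P$. Note that
\begin{equation}\label{values}
-\chi(P)=-2,\qquad \ext(P)=q(P)=(k-2)/2 .
\end{equation}

\begin{lemma}\label{cutpaste}
A handle decomposition $\cD$ of $(M,T)$ in which $P$ is a component of a level gives handle decompositions $\cD_1,\cD_2$ of the factors such that, for all $r$,
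\begin{equation}\label{sum}
\net r(\cD_1)+\net r(\cD_2)=\net r(\cD)+r(P).
\end{equation}
Conversely, for any $\cD_1$ and $\cD_2$ there is a $\cD$ satisfying \eqref{sum} for all $r$.
\end{lemma}

\begin{proof}
Each handle of $\cD$ lies on one side of $P$. Keep the handles of each side in their given order. On reaching the level of $P$, cap it off by a 3-handle for the side below $P$ and by a 0-handle for the side above. The old rising handles contribute to \eqref{netr} as before, and the new 0-handle contributes $r(P)$.

For the converse, we first make each summing point the center of a 0- or 3-handle. For a vertex this is automatic. A point on an edge can be slid into a product slab. There we introduce a 0-handle $(B^3,\text{arc})$ around it, followed by a cancelling punctured 1-handle; the two contributions to \eqref{netr} cancel. Turning decompositions upside down as needed, we get a 3-handle of $\cD_1$ and a 0-handle of $\cD_2$. Remove these two handles and glue along $P$. Now attach the handles of $\cD_1$ and $\cD_2$ that preceded the removed ones, and then those that followed. This gives $\cD$, and the only rising contribution lost is $r(P)$.
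\end{proof}

It remains to pass from handle decompositions to reduced surfaces. Some care is needed with unpunctured spheres, which the definition of $\HH(M,T)$ allows and on which $\width$ and $\net q$ disagree. The next two lemmas hold for every pair in $\M$.

\begin{lemma}\label{spheres}
Let $\cH$ be an oriented multiple v.p.-bridge surface. A chunk whose thick surface is an unpunctured sphere misses $T$. Moreover $\width(\cH)\le\net q(\cH)$, with equality if no thin surface is an unpunctured sphere.
\end{lemma}

\begin{proof}
Let $H$ be an unpunctured thick sphere and $X$ its chunk. Neither compressionbody in $X$ has a punctured 1-handle, since its cocore and a disc in $H$ would form a once-punctured sphere. So $X$ misses $T$, and $\partial X$ consists of unpunctured thin spheres. Each of these bounds a unique ball missing $T$. As $T\ne\nil$, one of the balls contains $X$, and its boundary determines $X$. Hence the numbers $s^+$ and $s^-$ of unpunctured thick and thin spheres satisfy $s^+\le s^-$. All other components have non-negative extent, so $\width(\cH)=\net q(\cH)+2(s^+-s^-)$.
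\end{proof}

A \defn{bubble} is a ball $B$ with an oriented multiple v.p.-bridge surface for $(B,\nil)$, where $\partial B$ is counted as one more thin surface. It is \defn{reduced} if no reducing move applies to a chunk in $B$. For a finite, possibly empty, family $\cB$ of bubbles, define $\netchi(\cB)$, $\netext(\cB)$ and $\width(\cB)$ by the usual formulas. By Lemmas \ref{dictionary} and \ref{genus}, $\netchi(\cB)\geq0$.

Removing a small ball that misses the graph from a v.p.-compressionbody leaves a v.p.-compressionbody. So does filling in an unpunctured sphere of the negative boundary. We may therefore insert a bubble into an oriented multiple v.p.-bridge surface, reversing the bubble's orientation if needed, or delete a bubble from it.

From now on, $(\nu,r)$ stands for either $(\netext,\ext)$ or $(\width,q)$.

\begin{lemma}\label{reduce}
Each $\cH\in\HH(M,T)$ gives a handle decomposition $\cD$ and a family $\cB$ of reduced bubbles with
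\begin{equation}\label{bubbles}
\netchi(\cH)=\netchi(\cD)+\netchi(\cB),\qquad \nu(\cH)=\net r(\cD)+\nu(\cB).
\end{equation}
Conversely, for any $\cD$ and any family $\cB$ of reduced bubbles, some $\cH\in\HH(M,T)$ satisfies \eqref{bubbles} with $\le$ in place of each equality.
\end{lemma}

\begin{proof}
Consider the balls that miss $T$ and are bounded by thin spheres of $\cH$. Since $T\neq\nil$, any two are nested or disjoint. The maximal ones form a family $\cB$ of reduced bubbles. Deleting them leaves an oriented surface $\cK$ with no unpunctured thin sphere. By Lemma \ref{spheres}, $\nu(\cK)=\net r(\cK)$. Take $\cD$ from $\cK$ by Lemma \ref{dictionary}.

Conversely, take $\cK$ from $\cD$ by Lemma \ref{dictionary}, and insert $\cB$ into a chunk that meets $T$. Apply reducing moves until we reach some $\cH\in\HH(M,T)$. No move applies inside the bubbles. The chunk surrounding them always meets $T$, so by Lemma \ref{spheres} its thick surface is never an unpunctured sphere. Hence their boundaries are never consolidated, and $\cH$ is an oriented surface $\cK'$ with $\cB$ inserted.

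A consolidation changes neither $\netchi$ nor $\net r$. Any other move replaces a thick surface by one of no greater genus and, by Lemma \ref{surgery}(1), no greater extent. As $\rho$ is non-decreasing, it raises neither $\netchi$ nor $\net r$. Thus $\netchi(\cK')\le\netchi(\cD)$ and, by Lemma \ref{spheres}, $\nu(\cK')\le\net r(\cK')\le\net r(\cD)$.
\end{proof}

\begin{theorem}[Super-additivity]\label{super}
Let $\cH\in\HH(M,T)$, and if $\nu=\width$ assume that $\cH$ satisfies the width hypothesis. Then there are $\cH_i\in\HH(\wh M_i,\wh T_i)$ with
\[
\netchi(\cH_1)+\netchi(\cH_2)\le\netchi(\cH)-2,\qquad
\nu(\cH_1)+\nu(\cH_2)\le\nu(\cH)+(k-2)/2 .
\]
\end{theorem}

\begin{proof}
Take $\cD$ and $\cB$ from Lemma \ref{reduce}. Since $\netchi(\cB)\ge0$, the width hypothesis passes from $\cH$ to $\cD$. Make $P$ level by Theorem \ref{leveling}, and cut along it by Lemma \ref{cutpaste} to obtain $\cD_1$ and $\cD_2$. Apply the second half of Lemma \ref{reduce} to $\cD_1$ with $\cB$, and to $\cD_2$ with the empty family. The inequalities follow from \eqref{values}, \eqref{sum} and \eqref{bubbles}.
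\end{proof}

\begin{theorem}[Sub-additivity]\label{sub}
Given $\cH_i\in\HH(\wh M_i,\wh T_i)$ for $i=1,2$, there is $\cH\in\HH(M,T)$ with
\[
\netchi(\cH)\le\netchi(\cH_1)+\netchi(\cH_2)+2,\qquad
\nu(\cH)\le\nu(\cH_1)+\nu(\cH_2)-(k-2)/2 .
\]
\end{theorem}

\begin{proof}
Take $\cD_i$ and $\cB_i$ from Lemma \ref{reduce}, and glue $\cD_1$ to $\cD_2$ by Lemma \ref{cutpaste}. Apply the second half of Lemma \ref{reduce} to the result, with the family $\cB_1\sqcup\cB_2$.
\end{proof}

\begin{theorem}[Additivity Theorem]\label{main}
Let $(M,T)\in\M$ and let $x$ be realizable. If $(M,T)$ is non-trivial, it has a prime decomposition. Let $\nu=\netext$, or let $\nu=\width$ and assume that $x\le2$ or that every closed surface in $M$ separates. Then for every decomposition with factors $(\wh M_1,\wh T_1),\dots,(\wh M_n,\wh T_n)$ and $p_3$ trivalent vertex sums,
\[
\nu_x(M,T)=-\frac{p_3}{2}+\min\sum_{i=1}^n\nu_{x_i}(\wh M_i,\wh T_i),
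\]
where the minimum is over realizable $x_1,\dots,x_n$ with $\sum x_i\le x-2(n-1)$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prime}. Let $\cH\in\HH(M,T)$ have $\netchi(\cH)\le x$, and apply Theorem \ref{super} to the $n-1$ summing spheres in turn. Since $\netchi$ is always at least $-2$, neither surface produced at a step has larger $\netchi$ than the surface it came from. So the width hypothesis, when assumed, persists. We obtain $\cH_i\in\HH(\wh M_i,\wh T_i)$ with
\[
\sum\netchi(\cH_i)\le x-2(n-1),\qquad \nu(\cH)\ge-p_3/2+\sum\nu(\cH_i).
\]
The integers $x_i=\netchi(\cH_i)$ are realizable by Lemmas \ref{dictionary} and \ref{genus}. Hence the finite set over which we minimize is non-empty, and $\nu_x(M,T)$ is at least the right-hand side.

Conversely, take any $(x_1,\dots,x_n)$ in that set and any $\cH_i\in\HH(\wh M_i,\wh T_i)$ with $\netchi(\cH_i)\le x_i$. Applying Theorem \ref{sub} $n-1$ times gives $\cH\in\HH(M,T)$ with $\netchi(\cH)\le x$ and $\nu(\cH)\le-p_3/2+\sum\nu(\cH_i)$. Hence $\nu_x(M,T)$ is at most the right-hand side.
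\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} R. Blair and M. Tomova, \emph{Width is not additive}, Geom. Topol. \textbf{17} (2013), 93--156.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{Haken} W. Haken, \emph{Some results on surfaces in 3-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{HM} C. Hog-Angeloni and S. Matveev, \emph{Roots in 3-manifold topology}, Geom. Topol. Monogr. \textbf{14} (2008), 295--319.

\bibitem{SS} M. Scharlemann and J. Schultens, \emph{3-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3781--3805.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. \textbf{164} (1994), 231--238.

\bibitem{Schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. \textbf{61} (1954), 245--288.

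\bibitem{Schultens} J. Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 539--544.

\bibitem{Taylor1} S. A. Taylor, \emph{Equivariant Heegaard genus of reducible 3-manifolds}, arXiv:2006.07198.

\bibitem{Taylor2} S. A. Taylor, \emph{Strong Haken via thin position}, arXiv:2402.14077.

\bibitem{TT1} S. A. Taylor and M. Tomova, \emph{Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. \textbf{18} (2018), 1361--1409.

\bibitem{TT2} S. A. Taylor and M. Tomova, \emph{Additive invariants for knots, links and graphs in 3-manifolds}, Geom. Topol. \textbf{22} (2018), 3235--3286. Statement numbers refer to arXiv:1606.03408.

\end{thebibliography}

\end{document}
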